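\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ko}{k^{\circ}}
\newcommand{\cC}{\mathcal{C}}
\title{On the uniqueness of the source of the Kehagias--Sfetsos black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kehagias--Sfetsos (KS) metric, inserted in Einstein's equations, is known to have a source which obeys the null energy condition (NEC). We prove the converse, with no assumption of spherical symmetry. In the four-derivative Ho\v{r}ava theory with $\lambda=1$, a static asymptotically flat solution of nonzero mass has a source obeying the NEC near infinity if and only if it is exactly KS there. If the solution is complete up to horizons, it is the whole KS exterior. With arbitrary Cotton couplings, the NEC forces agreement with KS to all orders in $1/r$. For $\lambda>1$ the NEC always fails, and for $1/3<\lambda<1$ it gives a sharp bound on the quadrupole moment.
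\end{abstract}

\section{Introduction}

Ho\v{r}ava's theory of gravity \cite{PH} singles out a time foliation and adds higher spatial derivatives to the Einstein action. Kehagias and Sfetsos \cite{KS} obtained its analogue of the Schwarzschild black hole, for the value $\lambda=1$ of the kinetic coupling. The same metric appeared later in the four-dimensional limit of Einstein--Gauss--Bonnet gravity \cite{GL}, which Aoki, Gorji and Mukohyama \cite{AGM} formulated as a theory with a preferred foliation.

Culetu \cite{HC} read the extremal KS metric as a solution of Einstein's equations. He found that its source is an anisotropic fluid with $p_r=-\rho$, which satisfies the null and weak energy conditions (NEC, WEC). That calculation concerns one explicit metric. The classifications of solutions in \cite{KK,AGP,DP} assume spherical symmetry or a planar or hyperbolic analogue. The uniqueness theorem of \cite{FCCM} for the scalar-tensor theory is also spherical. Sharma and Sarkar \cite{SS} recently dropped the symmetry assumption in Lovelock gravity, working order by order in the coupling. We know of no exact characterization of the KS solution which is free of it.

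Here we ask which static solutions, spherical or not, have a source with the property found in \cite{HC}. In the four-derivative theory with $\lambda=1$ the answer is that only KS does. This gives a black hole uniqueness theorem which holds at any value of the coupling, includes the extremal case, and makes no assumption on the number or topology of the horizons. The effect comes from the higher derivatives: in General Relativity every non-spherical static vacuum solution obeys the NEC trivially.

The mechanism is that the KS source saturates the NEC in the radial direction. A multipole deformation changes $\rho+p_r$ by a function of both signs, so it is forbidden. The fourth-order equations also have exponentially decaying modes, which no expansion in $1/r$ can see. Excluding them is the main part of the proof.

We set $G=c=1$. Unless stated otherwise, tensors and derivatives refer to the spatial metric. An estimate $F=O(r^{-p})$ always includes $\partial^jF=O(r^{-p-j})$ for all $j$.

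\section{Kehagias--Sfetsos spacetime and the static equations}

Consider $ds^2=-N^2dt^2+g$, with $g$ and $N>0$ smooth on a connected 3-manifold $\mathcal M$. Put
\begin{equation}
A=\Ric-\tfrac14Rg,\qquad \sigma_1=\tr A=\tfrac14R,\qquad \sigma_2=\tfrac12(\sigma_1^2-|A|^2).
\end{equation}
For symmetric tensors $P,Q$ and a vector $a$ we write
\begin{gather*}
(P\times Q)_{ij}=\epsilon_{ikl}\epsilon_{jmn}P_{km}Q_{ln},\qquad (a\times P)_{ij}=\epsilon_{ikl}a_kP_{lj},\\
(\curl P)_{ij}=\epsilon_{ikl}\nabla_kP_{lj}.
\end{gather*}
Thus $P\times g=(\tr P)g-P$ and $P\times P=2\cof P$. The Cotton tensor $C=\curl A$ is symmetric, traceless and divergence-free.

A \emph{static solution} is a critical point, with respect to $g$ and $N$, of $\int N\mathcal L\,dv_g$, where
\begin{equation}
\mathcal L=R+8\alpha\sigma_2+c_0R^2+c_1A\cdot C+c_2|C|^2,\qquad \alpha>0 .
\label{L}
\end{equation}
This includes the action (2.6) of \cite{KS}, for which
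\begin{equation}
\alpha=\frac{\kappa^2}{32\mu^2},\qquad c_0=\frac{\alpha(1-\lambda)}{2(3\lambda-1)},\qquad c_1\propto w^{-2},\qquad c_2\propto w^{-4}.
\end{equation}
We call the case $c_0=c_1=c_2=0$ the \emph{four-derivative theory}. It is the limit $w\to\infty$ at $\lambda=1$. It is also the static, zero-momentum sector of the theory of \cite{AGM} without cosmological constant.

For $c_0=0$ and any $c_1,c_2$, the KS solution is $N_m=\sqrt f$, $g_m=dr^2/f+r^2d\Omega^2$, with
\begin{equation}
f=1+\frac{r^2}{2\alpha}(1-\chi),\qquad \chi=\sqrt{1+\frac{8\alpha m}{r^3}} .
\end{equation}
In particular $g_0$ is the flat metric. For $m\ge\sqrt\alpha$ the outer horizon is at $r_+=m+\sqrt{m^2-\alpha}$. The source $T_{\mu\nu}=G_{\mu\nu}/8\pi$ has
\begin{equation}
8\pi\rho=\frac{3(\chi-1)^2}{4\alpha\chi},\qquad \rho+p_r=0,\qquad \rho+p_\theta=\frac{3(\chi+1)^2}{4\chi^2}\,\rho .
\label{KSsource}
\end{equation}
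So the NEC and WEC hold for every mass. The case $m^2=\alpha$ is that of \cite{HC}.

For a general static metric let
\begin{equation}
a=\frac{\nabla N}{N},\quad V=\frac{\nabla^2N}{N},\quad Z=V-A,\quad S=\Ric+V\times g=Z\times g+2\sigma_1g .
\label{S}
\end{equation}
The vector $a$ is the acceleration of the static observers. For a unit spatial vector $e$, the value of $8\pi T$ on the null vector $N^{-1}\partial_t+e$ is $S(e,e)$. Hence \emph{the NEC is the inequality} $S\ge0$. Also $16\pi\rho=R$.

We derive the equations of the four-derivative theory first. The tensor $\Gamma=A\times g$ is the double dual of the Riemann tensor. Regarding it as an endomorphism, we have $\delta\mathcal L=2(g+4\alpha A)\cdot\delta\Gamma$. For a variation $\eta=\delta g$ and a symmetric $P$ commuting with $A$, the standard variation of the curvature gives
\[
2P\cdot\delta\Gamma=-P_{ij}\epsilon_{ikl}\epsilon_{jmn}\nabla_k\nabla_m\eta_{ln}-\big[(P\cdot\Gamma)g-\Gamma P\big]\cdot\eta .
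\]
Take $P=N(g+4\alpha A)$, integrate by parts, and use $(A\cdot\Gamma)g-\Gamma A=\sigma_2g+\cof A$. The variation of the volume element drops out, because the lapse equation is $\mathcal L=0$. We obtain
\begin{gather}
R+8\alpha\sigma_2=0,\label{H}\\
S+4\alpha\big(V\times A+\sigma_2g+\cof A+\cC\big)=0,\qquad \cC=\curl C+2\sym(a\times C).\label{E}
\end{gather}
With $B=A+g/4\alpha$, and given (\ref{H}), equation (\ref{E}) is equivalent to
\begin{equation}
Z\times B+3\cof A+\cC=0 .
\label{E2}
\end{equation}

For general couplings, (\ref{H}) becomes $\mathcal L=0$ and the left side of (\ref{E}) acquires the terms
\begin{equation}
2c_0\big(\Delta R\,g-\nabla^2R\big)+c_0\mathcal R_0+\mathcal R_1 .
\label{extra}
\end{equation}
Only their form will matter, and it follows from the same integrations by parts. The tensor $\mathcal R_0$ consists of contractions of $RA$, $RV$ and $a\nabla R$. The tensor $\mathcal R_1$ comes from $c_1,c_2$. It consists of contractions of $\nabla^2C$ and $\nabla^3C$, and of terms at least quadratic in $A$, $a$ and their derivatives, with at least five derivatives in all ($A$ counts as two, $a$ as one). It vanishes in spherical symmetry, because there $C=0$ and because $A\cdot C$ is odd under reflections.

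We also need an identity valid for any static metric. Commuting derivatives gives $\curl V=(a\times\Gamma)^T-a\times V$, whose symmetric part is
\begin{equation}
C=-\sym\big(a\times(2A+Z)\big)-\sym\curl Z .
\label{Cid}
\end{equation}

We assume that $\mathcal M$ has an asymptotically flat end. By this we mean a closed subset $\{|x|\ge r_0\}$ on which $g-g_0$ and $N-1$ are $O(|x|^{-\tau})$ for some $\tau>0$. Section 4 shows that $N=1-m/r+o(1/r)$ for a constant $m$, the mass. We call the solution \emph{complete up to horizons} if $N\to0$ along every curve of finite length which leaves all compact subsets of $\mathcal M$. This allows any number of degenerate or nondegenerate horizons, or none.

\begin{theorem}
Consider a static solution of the four-derivative theory with an asymptotically flat end of mass $m\ne0$. Its source obeys the NEC near infinity if and only if $(g,N)$ is isometric to $(g_m,N_m)$ near infinity. If this holds and the solution is complete up to horizons, then $m\ge\sqrt\alpha$ and the solution is the KS exterior $r>r_+$.
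\end{theorem}

\begin{theorem}
Let $c_0,c_1,c_2$ be arbitrary, and consider a static solution with an asymptotically flat end of mass $m\neq0$. In a suitable chart, $N=N_m+Y_2r^{-3}+O(r^{-q})$, where $q>3$ and $Y_2$ is a spherical harmonic of degree two.
\begin{enumerate}
\item[(a)] If $c_0<0$, the NEC fails at arbitrarily large $r$.
\item[(b)] If $c_0>0$, the NEC near infinity requires $Y_2/m\ge-24c_0$ in every direction. Strict inequality is sufficient.
\item[(c)] If $c_0=0$ and the NEC holds near infinity, then for every $p$ there is a chart in which $g-g_m$ and $N-N_m$ are $O(r^{-p})$.
\end{enumerate}
\end{theorem}

The ``if'' part of Theorem 1 is (\ref{KSsource}). Section 3 collects exact identities, Section 4 proves Theorem 2, and Sections 5 and 6 complete the proof of Theorem 1.

\section{Kinematic considerations}

Following Israel \cite{WI}, we foliate a region where $a\neq0$ by the level surfaces $\Sigma$ of $N$. Let $n$ be the outward unit normal, and write $a=\nu n$ and $\xi=\nabla_nn$. The second fundamental form is $k=h\gamma+\ko$, where $\gamma$ is the induced metric and $\ko$ is traceless.

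The operators $D$, $\dv$ and $\rot$ are intrinsic to $\Sigma$, and $K$ is its Gauss curvature. A dot denotes $\nabla_n$ projected on $\Sigma$, and $J=n\times{}$ is rotation by a right angle, so that $\rot X=-\dv JX$. The superscript $\circ$ denotes the symmetric traceless tangential part. We split a symmetric tensor $P$ into $P_n=P(n,n)$, the one-form $\bar P=P(n,\cdot)|_\Sigma$, and the tangential block $P_t\gamma+P^\circ$. We abbreviate
\[
u=\bar A,\qquad \beta=\bar C .
\]

The definition of $V$ gives
\begin{equation}
D\nu=\nu\xi,\quad V_n=\dot\nu+\nu^2,\quad \bar V=\nu\xi,\quad V_t=\nu h,\quad V^\circ=\nu\ko .
\label{V}
\end{equation}
The Gauss, Codazzi and Riccati equations give $K=2A_t+h^2-\frac12|\ko|^2$ and
\begin{gather}
u=\dv\ko-Dh,\label{Cod}\\
\dot k^\circ+2h\ko+A^\circ=(D\xi)^\circ-(\xi\otimes\xi)^\circ.\label{Ricc}
\end{gather}
The components of a cross product are
\begin{equation}
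\begin{split}
(P\times Q)_n&=2P_tQ_t-P^\circ\cdot Q^\circ,\\
\overline{P\times Q}&=-P_t\bar Q-Q_t\bar P+P^\circ\bar Q+Q^\circ\bar P,\\
(P\times Q)^\circ&=-P_nQ^\circ-Q_nP^\circ+2(\bar P\otimes\bar Q)^\circ .
\end{split}
\label{cross}
\end{equation}
Those of a curl are
\begin{align}
(\curl P)(n,n)&=\rot\bar P+\ko\cdot JP^\circ,\label{c1}\\
(\curl P)(n,\cdot)&=J\big[DP_t-\dv P^\circ-h\bar P+\ko\bar P\big],\label{c2}\\
(\curl P)(\cdot,n)&=J\big[\dot{\bar P}+2h\bar P+(P_n-P_t)\xi-DP_n+2\ko\bar P-P^\circ\xi\big],\label{c3}\\
(\curl P)^\circ&=J\big[\dot P^\circ+hP^\circ-(D\bar P)^\circ-(P_n-P_t)\ko+2(\xi\otimes\bar P)^\circ\big].\label{c4}
\end{align}
For $P=A$ and $P=C$ the curl is symmetric, so (\ref{c2}) and (\ref{c3}) agree.

Now specialize to the four-derivative theory. Since $\sigma_2=2A_t\sigma_1-3A_t^2-\frac12|A^\circ|^2-|u|^2$, the constraint (\ref{H}) reads
\begin{equation}
2B_t\sigma_1=3A_t^2+\tfrac12|A^\circ|^2+|u|^2 .
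\label{H2}
\end{equation}
By (\ref{S}), $S_n=2(Z_t+\sigma_1)$ and $\bar S=u-\nu\xi$. Insert (\ref{H2}) and (\ref{c1}) in the normal-normal component of (\ref{E2}). This gives the exact identity
\begin{equation}
B_tS_n+\rot\beta=|A^\circ|^2+\nu\ko\cdot A^\circ+|u|^2-\ko\cdot JC^\circ=:\mathcal Q .
\label{star}
\end{equation}
So $S_n=8\pi(\rho+p_r)$, weighted by $B_t$, is a divergence on $\Sigma$ plus an expression quadratic in the departure from spherical symmetry.

\section{Anisotropic stress tensor at large distances}

In this section the couplings are arbitrary. We build the expansion of the solution by an iteration of the kind used by Beig and Simon \cite{BS}. We use one standard fact about the flat Laplacian \cite{NM}: if $F=O(r^{-q-2})$ and $q$ is not an integer, then $\Delta\phi=F$ has a solution $\phi=O(r^{-q})$ outside a ball.

Decrease $\tau$ so that it is irrational and less than one. Suppose that, in some chart and for some $m$,
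\begin{equation}
\eta=g-g_m=O(r^{-p}),\qquad v=N-N_m=O(r^{-p}),
\label{Hp}
\end{equation}
where $p$ is a positive integer multiple of $\tau$. This is true for $p=\tau$. Put $q=p+\tau$. If $c_0\ne0$ we go only as far as $q<4$, and then KS solves the equations up to an error $O(r^{-8})$.

Write $[F]$ for the difference between the Cartesian components of $F$ and their KS values. The field equations express $R$ and $S$ by terms with at least four derivatives, so $[R]$ and $[S]$ are $O(r^{-p-4})$. Since $\tr S=R+2\tr V$, it follows that
\[
\Delta v=O(r^{-q-2}),\qquad \Ric'(\eta)-\partial^2v=O(r^{-q-2}),
\]
where $\Delta$ is flat and $\Ric'$ is the Ricci tensor linearized at $g_0$. Hence $v=W+O(r^{-q})$. Here $W=Y_\ell r^{-\ell-1}$, with $Y_\ell$ a spherical harmonic, if an integer $\ell+1$ lies in $(p,q)$, and $W=0$ otherwise.

The tensor $\tilde\eta=\eta+2vg_0$ satisfies $\Ric'(\tilde\eta)=O(r^{-q-2})$. Solve $\Delta X_i=\partial_j\tilde\eta_{ij}-\frac12\partial_i\tilde\eta_{jj}$ with $X=O(r^{1-p})$. The Laplacian of $\tilde\eta-L_Xg_0$ is then $O(r^{-q-2})$. So, up to $O(r^{-q})$, this tensor equals a homogeneous harmonic tensor $\eta_0$, possibly zero, and $\Ric'(\eta_0)=0$ by homogeneity.

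In three dimensions the linearized Riemann tensor of $\eta_0$ must then vanish. Since the exterior of a ball is simply connected, $\eta_0=L_{X_0}g_0$. Subtracting a Euclidean Killing field makes $X_0=O(r^{1-p})$. After the coordinate change $x\mapsto x-X-X_0$ we have
\begin{equation}
\eta=-2Wg_0+O(r^{-q}),\qquad v=W+O(r^{-q}).
\label{Hq}
\end{equation}
If $\ell=0$, we remove $W$ by changing $m$ and repeating the step. If $\ell=1$, we remove it by a translation, which is possible because $m\ne0$. We thus reach (\ref{Hq}) with $\ell=2$, and we can continue beyond it whenever $Y_\ell=0$.

We now compute the stress tensor from (\ref{Hq}) with $\ell\geq2$. Put $d=\ell+1$ and $U_0=-m/r$, so that $d<q<d+1$. The KS fields satisfy
\[
a=\partial U_0+O(r^{-3}),\quad A=\partial^2U_0+O(r^{-4}),\quad Z=O(r^{-6}),\quad C=0 .
\]
The differences satisfy $[a]=\partial W+O(r^{-q-1})$ and $[A]=\partial^2W+O(r^{-q-2})$. The field equations make $[R]$ and $[S]$, and hence $[Z]$, of size $O(r^{-d-4})$. Then (\ref{Cid}) improves the estimate of the Cotton tensor to
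\[
C=-2\sym\big(\partial U_0\times\partial^2W+\partial W\times\partial^2U_0\big)+O(r^{-q-4}).
\]
It follows that $\sym(a\times C)$ and $\mathcal R_1$ are $O(r^{-d-6})$. Up to $O(r^{-q-5})$, we may therefore evaluate (\ref{E}) by putting $V=A=\partial^2U$ and $C=-2\sym(\partial U\times\partial^2U)$, and linearizing $U=U_0+W$ in $W$.

For harmonic $U$, with subscripts denoting flat derivatives,
\begin{align*}
(V\times A+\sigma_2g+\cof A)_{ij}&=3U_{ik}U_{kj}-2|\partial^2U|^2\delta_{ij},\\
(\curl C)_{ij}&=-3U_{ik}U_{kj}+|\partial^2U|^2\delta_{ij}+U_kU_{kij}.
\end{align*}
So, apart from the $c_0$ term, $[S]$ is the linearization of
\begin{equation}
4\alpha\big(|\partial^2U|^2\delta_{ij}-U_kU_{kij}\big).
\end{equation}
The radial-radial component of this linearization is
\[
4\alpha\Big(-\frac{6m}{r^3}\partial_r^2W-\frac m{r^2}\partial_r^3W-\frac{6m}{r^4}\partial_rW\Big)=4\alpha m\,\ell(\ell^2-1)\frac{Y_\ell}{r^{\ell+6}} .
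\]
The constraint gives $R=24\alpha m^2r^{-6}+O(r^{-7})$. The $c_0$ terms in (\ref{extra}) therefore add $576\,c_0\alpha m^2r^{-8}+O(c_0r^{-9})$ to $S(\partial_r,\partial_r)$. For KS itself $S(\partial_r,\cdot)=0$. Altogether,
\begin{equation}
S(\partial_r,\partial_r)=4\alpha m\,\ell(\ell^2-1)\frac{Y_\ell}{r^{\ell+6}}+\frac{576\,c_0\alpha m^2}{r^8}+O(r^{-q-5}),
\label{Srr}
\end{equation}
where $\ell=2$ if $c_0\ne0$. To first order in $\lambda-1$, the second term agrees with the correction to $N^2/f$ found in \cite{KS}.

For $\ell=2$ the leading term is $24\alpha m(Y_2+24c_0m)r^{-8}$. Since $Y_2$ has zero mean, this proves (a) and the necessity in (b). The tangential block of $S$ is $36\alpha m^2r^{-6}\gamma$ to leading order, and its mixed components are $O(r^{-8})$. Strict inequality in (b) therefore makes $S$ positive definite for large $r$.

If $c_0=0$, the NEC and (\ref{Srr}) give $mY_\ell\ge0$, and so $Y_\ell=0$, at every stage. The iteration then yields (\ref{Hp}) for every $p$. This proves (c) and completes the proof of Theorem 2.

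\section{Exact form of the solution near infinity}

From now on we work in the four-derivative theory and assume the NEC near infinity. Define $r$ on the end by $N=N_m(r)$, and let $\Sigma_r$ be the corresponding leaves. Call a field \emph{rapid} if it and all its covariant derivatives decay faster than any power of $r$. By Theorem 2(c), the geometric quantities of Section 3 differ from their KS values by rapid fields. In particular,
\begin{equation}
\begin{gathered}
h=\frac1r+O(r^{-2}),\quad \nu=\frac m{r^2}+O(r^{-3}),\quad K=\frac1{r^2}+O(r^{-3}),\\
A_t=\frac m{r^3}+O(r^{-6}),\quad A_n=-\frac{2m}{r^3}+O(r^{-6}),\quad Z,\,S=O(r^{-6}).
\end{gathered}
\label{values}
\end{equation}
The collection $\Theta=(\ko,\xi,Dh,DA_t)$ is rapid. Let $\Theta_*(s)=\sup_{r\ge s}|\Theta|$. We shall prove that $\Theta_*\le\const\,\Theta_*^{5/4}$, which forces $\Theta_*=0$ for large $s$.

\subsection{Counting orders}

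Say that a rapid field $F$ has \emph{order} $j$ if, for every $\varepsilon>0$, there is a constant such that
\[
\sup_{r\ge s}|F|\le\const\;\Theta_*(s)^{j-\varepsilon}\qquad\text{for all large }s .
\]
Apply the Gagliardo--Nirenberg inequality \cite{LN} on half-balls of unit size inside $\{r\ge s\}$. Since all derivatives of a rapid field are bounded, for any $i$ and $\varepsilon>0$ we get
\[
\sup_{r\ge s}|\nabla^iF|\le\const\Big(\sup_{r\ge s}\int_{\Sigma_r}|F|\Big)^{1-\varepsilon},
\]
with a constant independent of $s$. Powers of $r$ are absorbed by $r^b|F|=|F|^{1-\varepsilon}(r^{b/\varepsilon}|F|)^\varepsilon$.

Three rules follow. The order is preserved by differentiation, and by multiplication with fields which grow at most polynomially together with their derivatives. Orders add under products. The order can be read from the $L^1$ or $L^2$ norms on the leaves. We write $F\approx G$ if $F-G$ has order 2.

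By (\ref{Cod}) and (\ref{Ricc}), $u$ and $A^\circ$ have order 1. Differentiating (\ref{H2}) gives
\begin{equation}
B_tD\sigma_1\approx(3A_t-\sigma_1)DA_t ,
\label{Dsig}
\end{equation}
so $D\sigma_1$ and $DA_n$ have order 1. By (\ref{c1})--(\ref{c4}), so has the whole tensor $C$.

Call a scalar $\phi$ \emph{radial} if $D\phi$ has order 1. The identity $D\dot\phi=(D\phi)^{\textstyle\cdot}+kD\phi+\dot\phi\,\xi$ shows that $\dot\phi$ is then radial too. Thus $h$, $\nu$, $K$, the $n$ and $t$ components of $A,B,Z$, and all coefficients built from them below are radial. On fields of order 1, radial factors commute with $D$ up to terms of order 2, and
\begin{equation}
(DX)^{\textstyle\cdot}\approx D\dot X-hDX .
\label{comm}
\end{equation}

In the rest of this section $\Delta$ is the Laplacian of the leaf. For a one-form $X$ on a surface,
\begin{equation}
\Delta X-KX=D\dv X+JD\rot X,\qquad 2\dv(DX)^\circ=\Delta X+KX .
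\label{Weitz}
\end{equation}
The first formula gives $\int(|DX|^2+K|X|^2)=\int(\dv X)^2$ when $X$ is a gradient. For a symmetric traceless tensor $X$, the corresponding identity is $\int(|DX|^2+2K|X|^2)=2\int|\dv X|^2$. In both cases,
\begin{equation}
\int_{\Sigma_r}|X|^2\le\const\;r^2\int_{\Sigma_r}|\dv X|^2 .
\label{Poin}
\end{equation}

Finally, we record the mixed and traceless components of (\ref{E2}). Put
\[
M_t=B_t-Z_t-3A_t,\qquad M_n=B_n-Z_n-3A_n .
\]
Using (\ref{V}), (\ref{cross}), (\ref{c3}) and (\ref{c4}), we find
\begin{align}
\bar\cC&\approx J\big[\dot\beta+(2h+\nu)\beta-DC_n\big]\approx\nu B_t\xi-M_tu,\label{mixed}\\
\cC^\circ&\approx J\big[\dot C^\circ+(h+2\nu)C^\circ-(D\beta)^\circ\big]\approx\nu B_n\ko-M_nA^\circ.\label{trless}
\end{align}

\subsection{The even part}

Integrating (\ref{star}) over a leaf gives $\int B_tS_n=\int\mathcal Q$, and $\mathcal Q$ has order 2. The NEC gives $S_n\ge0$, while $B_t\to1/4\alpha$. So the $L^1$ norm of $S_n$ has order 2, and by the rules above
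\begin{equation}
S_n\approx0,\qquad \rot\beta\approx0 .
\label{key}
\end{equation}

We separate even and odd parts in the sense of Regge and Wheeler \cite{RW}. For one-forms of order 1, write $X\sim Y$ if $\dv(X-Y)\approx0$. For symmetric traceless tensors of order 1, write $X\sim Y$ if $\dv\dv(X-Y)\approx0$. By (\ref{comm}) and (\ref{Weitz}), this relation is preserved by radial factors, by the dot, by the divergence of a tensor, and by $X\mapsto(DX)^\circ$. Also $JD\phi\sim0$ for any radial $\phi$.

Equation (\ref{key}) says that $J\beta\sim0$. The equality of (\ref{c2}) and (\ref{c3}) for $P=C$ then gives $JC^\circ\sim0$. Hence $\bar\cC\sim0$ and $\cC^\circ\sim0$, so that
\begin{equation}
u\sim\mu_t\xi,\qquad A^\circ\sim\mu_n\ko,\qquad \mu_t=\frac{\nu B_t}{M_t},\qquad \mu_n=\frac{\nu B_n}{M_n}.
\label{mu}
\end{equation}
By (\ref{values}),
\[
\mu_t=\nu\big(1+12\alpha mr^{-3}+O(r^{-6})\big),\qquad \mu_n=\nu\big(1-24\alpha mr^{-3}+O(r^{-6})\big).
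\]

Next differentiate $S_n=2(\nu h-A_t+\sigma_1)\approx0$ along the leaf. With (\ref{Dsig}) and $\sigma_1\approx-Z_t$, this gives
\begin{equation}
DA_t\approx\mu_t(Dh+h\xi).
\label{DAt}
\end{equation}
By (\ref{c2}), the relation $J\beta\sim0$ means $DA_t-\dv A^\circ-hu\sim0$. Substituting (\ref{DAt}), (\ref{Cod}) and (\ref{mu}), we obtain
\begin{equation}
\xi\sim\varkappa\dv\ko,\qquad \varkappa=\frac{\mu_t-\mu_n}{\mu_t^2}=\frac{36\alpha}{r}\big(1+O(r^{-1})\big).
\label{xi}
\end{equation}

By (\ref{c4}), the relation $JC^\circ\sim0$ becomes the first of the following equations. The second is (\ref{Ricc}):
\begin{align}
\mu_n\dot k^\circ+(\dot\mu_n+h\mu_n-A_n+A_t)\ko-\mu_t(D\xi)^\circ&\sim0,\nonumber\\
\dot k^\circ+(2h+\mu_n)\ko-(D\xi)^\circ&\sim0 .\label{R2}
\end{align}
Eliminating $(D\xi)^\circ$ gives $(\mu_t-\mu_n)\dot k^\circ\sim\zeta\ko$, where
\[
\zeta=\dot\mu_n+h\mu_n-2h\mu_t-\mu_t\mu_n-A_n+A_t=-2\nu^2+O(r^{-6}).
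\]
In the last step we used $A_n-A_t=\dot\nu+\nu^2-h\nu+O(r^{-6})$, which follows from (\ref{V}) and $Z=O(r^{-6})$. Thus $\dot k^\circ\sim-\omega\ko$, with $\omega=(2/\varkappa)(1+O(r^{-2}))$.

Put $y=\dv\dv\ko$. The last relation, and (\ref{R2}) combined with (\ref{xi}) and (\ref{Weitz}), give two equations for $y$:
\begin{equation}
\dot y+(\omega+2h)y\approx0,\qquad \Delta y+\Lambda y\approx0,
\end{equation}
where
\[
\Lambda=2K+\frac{2(\omega-2h-\mu_n)}{\varkappa}=\frac{r^2}{324\alpha^2}\big(1+O(r^{-1})\big).
\]
Take the dot of the second equation, and use $(\Delta y)^{\textstyle\cdot}\approx\Delta\dot y-2h\Delta y$ and both equations. What remains is $(\dot\Lambda+2h\Lambda)y\approx0$. The coefficient is asymptotic to $r/81\alpha^2$, so $y\approx0$.

By (\ref{xi}), (\ref{mu}) and (\ref{Cod}), it follows in turn that $\dv\xi$, $\dv u$ and $\Delta h$ have order 2. Both $\xi=D\ln|\nu|$ and $Dh$ are gradients. So (\ref{Poin}), (\ref{DAt}) and (\ref{Dsig}) give
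\begin{equation}
\xi\approx Dh\approx DA_t\approx DA_n\approx0,\qquad \dv u\approx0 .
\label{even}
\end{equation}

\subsection{The odd part}

Only $\ko$ remains to be estimated. By (\ref{even}),
\begin{equation}
\bar S\approx u\approx\dv\ko,\quad A^\circ\approx-\dot k^\circ-2h\ko,\quad \beta\approx J(\dot u+2hu),\quad C_n\approx\rot u .
\label{oddrel}
\end{equation}
Writing $\partial_n$ for the dot, equation (\ref{mixed}) becomes
\[
(\partial_n+2h+\nu)(\partial_n+2h)u+JD\rot u\approx M_tu .
\]
By (\ref{Weitz}), $JD\rot u\approx2\dv(Du)^\circ-2Ku$. By (\ref{comm}), $(\partial_n+h)\dv\approx\dv\partial_n$. So the whole equation is the divergence of a traceless tensor, and (\ref{Poin}) gives
\begin{equation}
\ddot k^\circ+(2h+\nu)\dot k^\circ+2(Du)^\circ-M\ko\approx0,
\label{wave}
\end{equation}
where $M=M_t+2K-\dot h-h(h+\nu)=1/4\alpha+O(r^{-2})$. This equation by itself admits exponentially decaying solutions. To exclude them we use the NEC a second time.

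Let $I_0,I_1,I_2$ be the integrals over $\Sigma_r$ of $|\ko|^2$, $|\dv\ko|^2$ and $|\dot k^\circ|^2$, and let $I$ be their sum. Let $e$ denote any nonnegative function of $r$ bounded by $\const\,r^{-b}\Theta_*(r)^{3-\varepsilon}$ for all $b,\varepsilon>0$. Leaf integrals of fields of order 3 are bounded by such a function.

In $\mathcal Q$, express $C^\circ$ by (\ref{c4}) and $A^\circ$ by (\ref{oddrel}), and eliminate $\ddot k^\circ$ by (\ref{wave}). The only term with two derivatives on one factor is then $\ko\cdot(Du)^\circ$, which we integrate by parts. The other coefficients are bounded, so
\[
\int_{\Sigma_r}B_tS_n=\int_{\Sigma_r}\mathcal Q\le\const\;I+e .
\]
Since $S\ge0$, we have $|\bar S|^2\le2S_tS_n\le\const\;r^{-6}S_n$. Hence $I_1\le\const\;r^{-6}I+e$. Together with $I_0\le\const\;r^2I_1$, this gives for large $r$
\begin{equation}
I_0+I_1\le\const\;r^{-4}I_2+e .
\label{dom}
\end{equation}

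We compare this with a Rellich-type identity. Put
\[
\mathcal E(r)=\int_{\Sigma_r}\mathfrak e,\qquad \mathfrak e=|\dot k^\circ|^2-2|\dv\ko|^2-M|\ko|^2 .
\]
By (\ref{dom}), $I\le2\mathcal E+e$ for large $r$. Equation (\ref{wave}) gives, up to terms of order 3,
\[
\dot{\mathfrak e}=-2(2h+\nu)|\dot k^\circ|^2+4h|u|^2-\dot M|\ko|^2-4\dv(\dot k^\circ u).
\]
Now $\mathcal E'=\int\varphi\,(\dot{\mathfrak e}+2h\mathfrak e)$, where $\varphi=|\nabla r|^{-1}$ is bounded and $D\varphi=-\varphi\xi$. After integration by parts, the divergence contributes only at order 3. All other coefficients are $O(1/r)$. So there is a constant $c>0$ with
\[
\mathcal E'\ge-\frac cr\,I-e\ge-\frac{2c}r\,\mathcal E-e .
\]
Multiply by $r^{2c}$ and integrate from $r$ to infinity, where $r^{2c}\mathcal E\to0$. Since $\Theta_*$ is nonincreasing, we get $\mathcal E\le e$, and hence $I_0\le e$. Thus $\ko$ has order $3/2$.

With (\ref{even}), all of $\Theta$ has order $3/2$. So $\Theta_*\le\const\,\Theta_*^{5/4}$. Since $\Theta_*\to0$, we conclude that $\Theta=0$ for large $r$.

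The leaves are then equidistant, umbilic and of constant $h$ and $K$. Therefore $g=d\varrho^2/F(\varrho)+\varrho^2d\Omega^2$ and $N=N(\varrho)$. With $\psi=(1-F)/\varrho^2$, the constraint (\ref{H}) says that $\varrho^3(\psi+\alpha\psi^2)$ is constant. Its decaying root gives the KS function for $F$. Identity (\ref{star}) gives
\[
0=S_n=\frac F\varrho\,\frac{d}{d\varrho}\ln\frac{N^2}F,
\]
so $N^2=F$. This proves the first assertion of Theorem 1.

\section{The whole exterior}

We first show that any static solution of the four-derivative theory with an asymptotically flat end is real-analytic. The constraint (\ref{H}) is equivalent to
\begin{equation}
(\tr B)^2-|B|^2=\frac3{8\alpha^2}.
\label{cone}
\end{equation}
So $\tr B$ never vanishes, and it is positive because it is positive at infinity. Hence $\tr B>|B|$, and $E=B\times g$ is positive definite on $\mathcal M$.

Equation (\ref{cone}) and $|B|^2\ge\frac13(\tr B)^2$ also give $\tr B\ge3/4\alpha$, that is, $R\ge0$. So the energy density of the source is always nonnegative, and the NEC in Theorem 1 may be replaced by the WEC.

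Since $\dv A=d\sigma_1$ in three dimensions, we have $\curl C=\nabla^2\sigma_1-\Delta A$ plus terms quadratic in $A$. Equation (\ref{E2}) therefore has the form
\begin{equation}
\Delta A-\nabla^2\sigma_1=\mathcal F(g,A,\nabla A,N,\nabla N,\nabla^2N),
\label{eA}
\end{equation}
with $\mathcal F$ analytic. The trace of (\ref{E2}) is
\begin{equation}
E\cdot\nabla^2N=N(E\cdot A-3\sigma_2).
\label{eN}
\end{equation}
The Laplacian of (\ref{cone}) gives $E\cdot\Delta A=|\nabla A|^2-|\nabla\sigma_1|^2$. Contracting (\ref{eA}) with $E$, we obtain
\begin{equation}
E\cdot\nabla^2\sigma_1=|\nabla A|^2-|\nabla\sigma_1|^2-E\cdot\mathcal F .
\label{es}
\end{equation}

Use harmonic coordinates, and treat $(g,N,\sigma_1,A)$ as independent unknowns. The equations $\Ric=A+\sigma_1g$, (\ref{eN}), (\ref{es}) and (\ref{eA}) form an analytic second-order system. Its principal symbol is triangular, and the diagonal entries are multiples of the positive definite forms $g$ and $E$. The system is thus elliptic, and smooth solutions of analytic elliptic systems are analytic \cite{CM}. Harmonic charts give $\mathcal M$ an analytic structure, as in \cite{DK}.

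Now suppose that the solution is KS near infinity and is complete up to horizons. Let $\Phi$ be the normal exponential map of a large round leaf. Let $s_*\le\infty$ be the distance, in the KS geometry, from that leaf to the inner edge of the outer static region. By analyticity, $\Phi^*g$ and $\Phi^*N$ equal their KS values along each inward geodesic, as long as it exists and has length less than $s_*$. No such geodesic can end earlier, for $N$ would tend to zero along it, whereas $N_m$ is positive there.

Suppose $m<\sqrt\alpha$. Then $s_*$ is finite, and the inner edge is $r=0$ if $m>0$, or $\chi=0$ if $m<0$. At that edge $R$ diverges, by (\ref{KSsource}), and $N_m$ has a positive limit. A geodesic of length $s_*$ must either converge in $\mathcal M$ or leave all compact sets. The first contradicts the divergence of $R$, and the second contradicts the limit of $N$. Hence $m\ge\sqrt\alpha$.

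The map $\Phi$ is now a local isometry from the KS exterior to $\mathcal M$ which preserves the lapse. On the preimage of a compact set, $N_m$ is bounded away from zero and $r$ is bounded, so $\Phi$ is proper. It is therefore a covering of $\mathcal M$. The function $N_m$ increases strictly for $r>r_+$, so a distant point of the end has exactly one preimage. Thus $\Phi$ is an isometry, and Theorem 1 is proved.

\section{Conclusions}

The energy conditions which Culetu verified for the extremal KS metric characterize the whole KS family. Among static asymptotically flat solutions of the four-derivative theory with nonzero mass, the NEC near infinity forces spherical symmetry there, the equation of state $p_r=-\rho$, and the profile (\ref{KSsource}). If the solution is complete up to horizons, it has a single spherical horizon and mass at least $\sqrt\alpha$. The extremal black hole is thus the lightest such solution. In the full action of \cite{KS}, $\lambda=1$ is the threshold for the NEC: the condition always fails above it, and for $1/3<\lambda<1$ it bounds the quadrupole moment.

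The result has two limits. With nonzero Cotton couplings we have proved agreement with KS to all orders in $1/r$, but we have not excluded a remainder that decays faster than any power. We have also not decided whether non-spherical static black holes exist in these theories. For $\lambda=1$ without Cotton terms, any such black hole of nonzero mass must violate the NEC arbitrarily far from its horizon.

\end{document}
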